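\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\huge\bf The Edge Potentials and a Universal Length in IQHE Samples of Arbitrary Shape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
{\large{\bf Abstract}}
\end{center}

\begin{center}
\begin{minipage}{12cm}
It is proved, in the linearized Hartree theory with the full quantum mechanical response, that the edges of a large IQHE sample of any smooth shape produce the Hall potential of thin wires. The radius $a$ of these wires does not depend on the size or the shape of the sample. The potential drops by a fraction $\theta$ over the distance $d_\theta\simeq a^{1-\theta}R^{\theta}$, where $R$ is proportional to the sample size. Thus no single drop length is universal, but the combination $d_{1/3}^2/d_{2/3}$ is. The exponent $\theta$ is unchanged by weak disorder.
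\end{minipage}
\end{center}

\newpage

It was proposed in Ref.~\cite{G} that the potential drops observed near the edges of IQHE samples \cite{DK,font} extend over a universal length, fixed by the magnetic field $B$ alone. That length was identified with the magnitude of $l_B^{-1}$, where $l_B=(\hbar/eB)^{1/2}$ \cite{dim}.

The established theory of these drops starts from the equation of MacDonald, Rice and Brinkman \cite{MRB}, in which the induced charge is proportional to the second derivative of the potential. They solved it numerically for a straight bar and noticed that the decay length depends on the width. Thouless solved it for a half-plane \cite{T}, and Beenakker and van Houten gave a logarithmic interpolation formula for the bar \cite{BvH}. Edge charges were added in Ref.~\cite{TW}, and the edge channels were modelled as wires of an assumed cross section in Ref.~\cite{HK}. The local response law is a gradient expansion which fails at the edge itself, as Palacios and MacDonald point out \cite{PM}. Realistic two-dimensional layouts have been treated numerically, in the Thomas--Fermi approximation \cite{screen}.

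Here we determine the Hall potential from the Schr\"odinger operator of the sample, for every smooth shape, without a gradient expansion and with an error bound that holds up to the edge. The wire picture becomes a theorem, and the radius of the wire is fixed by a one-dimensional quantum problem. This radius is the universal length. The logarithmic profile of the straight bar is known from the works above. What is new, to our knowledge, is its microscopic proof, the law for arbitrary shapes with its error bound, and the extension to disordered samples.

The result rests on two properties of an IQHE sample:

1) its density response is local on the scale $l_B$, and only the edge can take up a net charge;

2) the Coulomb potential of a charged edge is logarithmic on all scales between $l_B$ and the sample size.

\medskip
We first fix the quantum mechanical setting. Lengths are measured in $l_B$ and energies in $\hbar\omega_c$. The sample is $\Omega=L\Omega_1$, where $L$ is large and $\Omega_1$ is a fixed bounded domain with smooth boundary, possibly with holes. Let $X(s)$ run through the edge $\Gamma$ by arc length, with $\Omega$ on its left. Let $t(x)$ be the distance from $\Gamma$, counted positive inside. For a small fixed $c_0$, the pair $(s,t)$ gives coordinates in $|t|\le 2c_0L$. The area element is $J\,ds\,dt$, with $J=1-\kappa(s)t$ and curvature $\kappa=O(1/L)$. The Hamiltonian is
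\[
H=\tfrac12(-i\nabla-A)^2+w(t),\qquad {\rm curl}\,A=1, \tag{1}
\]
with Dirichlet boundary conditions. The wall potential $w$ is any bounded function of compact support. We write $H_+$ for the same operator on the half-plane $t>0$, and $H_\infty$ for the Landau Hamiltonian of the plane.

The occupation function $f$ is smooth and non-increasing. It equals $1$ below and $0$ above a compact interval $I\subset(\nu-\frac12,\nu+\frac12)$, so that $\nu\ge1$ Landau levels are filled in the bulk \cite{occ}. A small potential energy $u$ changes the density $f(H)(x,x)$ by $-\Pi u$; this defines the response operator $\Pi$. A small shift $\mu$ of the local electrochemical potential changes it by $\mu n$, where $n(x)=-f'(H)(x,x)$ is the density of edge states. We take $\mu(x)=\mu_1(x/L)$ with a fixed smooth function $\mu_1$, and write $\mu(s)$ for its edge values. For instance, $\mu$ takes two constant values on the two edges of a Corbino disc. The induced density $\rho$ and the Hall potential $u$ obey the linearized Hartree equations
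\[
\rho=\mu n-\Pi u,\qquad u(x)=G\rho(x)=g\int_\Omega\frac{\rho(y)\,dy}{|x-y|}. \tag{2}
\]
Here $g=l_B/a_B$, with $a_B$ the effective Bohr radius; spin degeneracy doubles $g$. No smallness of $g$ is assumed.

Let $\Pi_+$ and $\Pi_\infty$ be the response operators of $H_+$ and $H_\infty$. Let $\bar\Pi(t,t')$ be the kernel of $\Pi_+$ integrated along the edge, set to zero if $t$ or $t'$ is negative. The {\it edge problem} asks for a charge profile $\sigma$ on $t>0$ and a length $a>0$ with
\[
\sigma=2g\,\bar\Pi\Phi,\qquad \Phi(t)=\int_0^\infty\ln\frac{|t-t'|}{a}\,\sigma(t')\,dt',\qquad \int_0^\infty\sigma\,dt=1. \tag{3}
\]
It involves only $\nu$, $f$, $w$ and $g$. The geometry enters through the {\it wire equation} for a line charge $q$ on $\Gamma$,
\[
q\ln4+K_{2a}q=\frac{\mu}{g},\qquad K_hq(s)=\oint_\Gamma\frac{q(s')\,ds'}{\sqrt{|X(s)-X(s')|^2+h^2}}. \tag{4}
\]
This is a regularized form of the slender-body equation for wires of radius $a$ held at the potential $\mu$ \cite{slender}.

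Below, $p$ is arbitrarily large, $\varepsilon>0$ is arbitrarily small, and constants never depend on $L$.

\medskip
\noindent{\bf Theorem 1.} {\it The edge problem (3) has a solution with $|\sigma(t)|\le C(1+t)^{-2}$. Equations (2) and (4) have unique square integrable solutions, and
\[
u(x)=\mu(s)-2g\,q(s)\Phi(t)+O\big(L^{-1/2+\varepsilon}+|t|L^{-1}\ln^2L\big),\qquad |t|\le c_0L, \tag{5}
\]
\[
u(x)=g\oint_\Gamma\frac{q(s')\,ds'}{|x-X(s')|}+O\big(L^{-1/2+\varepsilon}+|t|^{-1}\ln L\big),\qquad |t|\ge2. \tag{6}
\]
Fix a point of $\partial\Omega_1$ with $\mu_1\ne0$, let $s$ be its image on $\Gamma$, and fix $0<\theta<1$. Let $d_\theta$ be the least $t\ge0$ with $u(s,t)=(1-\theta)\mu(s)$. Then, for every $\gamma<\min(\theta,1-\theta)$,
\[
d_\theta=a^{1-\theta}R^\theta\big(1+O(L^{-\gamma})\big),\qquad R=a\exp\frac{\mu(s)}{2g\,q(s)}. \tag{7}
\]
The ratio $R/L$ has a finite positive limit, which is given in (20).}

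\medskip
We prepare the proof with three lemmas. The first makes property 1) precise. Put $\lambda_p(x)=(1+\ln^2|x|)(1+|x|)^{-p}$, and extend all kernels by zero outside their domains.

\medskip
\noindent{\bf Lemma 1.} {\it (i) The operators $\Pi,\Pi_+,\Pi_\infty$ are non-negative. Their kernels are real, symmetric and bounded by $C\lambda_p(x-y)$. Moreover $\Pi1=n$, and $\Pi_\infty$ is a radial function of $x-y$ with zero integral.

(ii) For $x\in\Omega$ and all $y$,
\[
|\Pi(x,y)-\Pi_\infty(x-y)|\le C\lambda_p(x-y)(1+t(x))^{-p},
\]
and likewise for $\Pi_+$. In particular $0\le n\le C(1+t)^{-p}$.

(iii) Let $\ell=L^\varepsilon$, and identify the box $Z=\{|s-s_0|\le\ell,\ 0<t\le\ell\}$ with the box of the half-plane that has the same coordinates. Then the function $x\mapsto\int_Z|\Pi-\Pi_+|(x,y)\,dy$ has norm $O(\ell^3/L)$ in $L^2(Z)$.}

\medskip
\noindent{\it Proof.} We use the three standard facts stated in \cite{tools}. For any of the three Hamiltonians let $S_z=(H-z)^{-1}$ and $S=(H+E_0)^{-1}$, with $E_0$ large. In the identity
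\[
S_z=S+(z+E_0)S^2+(z+E_0)^2SS_zS
\]
we apply the diamagnetic inequality to $S$ and the Combes--Thomas bound to $S_z$. For bounded $z$ this gives
\[
|S_z(x,y)|\le C|{\rm Im}\,z|^{-1}\big(1+\big|\ln|x-y|\big|\big)e^{-c|{\rm Im}\,z||x-y|}. \tag{8}
\]
Cut $f$ off below the spectrum. The Helffer--Sj\"ostrand formula, differentiated with respect to the potential, gives
\[
\Pi(x,y)=\frac1\pi\int\bar\partial\tilde f(z)\,S_z(x,y)S_z(y,x)\,d^2z. \tag{9}
\]
Since $\bar\partial\tilde f$ vanishes to all orders on the real axis, (8) yields the kernel bound. Symmetry and reality are evident from (9), and integration over $y$ gives $\Pi1=-f'(H)(x,x)$. For real bounded $v$ of compact support, (9) and the spectral measure $P$ of $H$ give
\[
\langle v,\Pi v\rangle=\iint\frac{f(E)-f(E')}{E'-E}\,{\rm Tr}\big(vP(dE)vP(dE')\big)\ge0 .
\]
The kernel (9) is gauge invariant, so $\Pi_\infty$ is invariant under translations and rotations. Its integral vanishes because $f'(H_\infty)=0$. This proves (i).

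To compare two Hamiltonians $H,H'$, write the sesquilinear forms $b,b'$ of $H-z$ and $H'-z$ in common coordinates on the support of a cutoff $\zeta$. For $x,y$ in the region where $\zeta=1$, put $\psi=S_{\bar z}(\cdot,x)$ and $\psi'=S'_z(\cdot,y)$. After smearing in $x$ and $y$,
\[
\begin{aligned}
S_z'(x,y)-S_z(x,y)&=b(\psi,\zeta\psi')-b'(\zeta\psi,\psi')\\
&=(b-b')(\zeta\psi,\psi')+\hbox{terms containing }\nabla\zeta .
\end{aligned}\tag{10}
\]
Suppose that $\nabla\zeta$ is supported at a distance of order $r\gg1$ from $x$ and $y$. There $\psi$ and $\psi'$ solve the homogeneous equations, so their covariant gradients are bounded in $L^2$ by the functions themselves on a slightly larger set (Caccioppoli's inequality). By (8) the terms with $\nabla\zeta$ are $O(|{\rm Im}\,z|^{-2}r^2e^{-c|{\rm Im}\,z|r})$. They give $O(r^{-p})$ after the integration in (9).

Statement (ii) follows from (i), with a larger $p$, if $t(x)$ is bounded or $|x-y|\ge t(x)/8$. Otherwise take $\zeta$ supported in the disc of radius $t(x)/2$ about $x$. There $H$ and $H_\infty$ agree up to a gauge transformation, so $b=b'$ in (10).

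For (iii), take $\zeta=1$ on the box of twice the size of $Z$, with support in the box of three times the size. In the gauge $A=-(t-\kappa t^2/2)\,ds$,
\[
b(\psi,\psi)=\int\Big[\tfrac1{2J}\big|(-i\partial_s+t-\tfrac12\kappa t^2)\psi\big|^2+\tfrac J2|\partial_t\psi|^2+J(w-z)|\psi|^2\Big]ds\,dt .
\]
The form $b'$ of $H_+-z$ is the case $\kappa=0$, so the coefficients differ by $O(\ell^2/L)$. Also $\|(H+E_0)S_z\|\le C|{\rm Im}\,z|^{-1}$. Hence the first term on the right of (10) is the kernel of an operator
\[
1_ZS^{1/2}\,T\,S'^{1/2}1_Z,\qquad \|T\|\le C\ell^2L^{-1}|{\rm Im}\,z|^{-2}.
\]
In Schatten norms, $\|1_ZS^{1/2}\|_4^2=\|1_ZS1_Z\|_2\le C\ell$, and the same holds for $S'$. So this operator has Hilbert--Schmidt norm at most $C\ell^3L^{-1}|{\rm Im}\,z|^{-2}$. Now subtract the two versions of (9), one factor at a time. The Cauchy--Schwarz inequality in $y$, with (8) for the other factor, gives (iii). $\Box$

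\medskip
Two consequences will be used repeatedly. First, since $\Pi$ is symmetric and $\Pi1=n$,
\[
\langle v,\Pi v'\rangle=\int n\,vv'-\frac12\iint\Pi(x,y)\big(v(x)-v(y)\big)\big(v'(x)-v'(y)\big). \tag{11}
\]
Secondly, the radial function $M=g\,\Pi_\infty*|x|^{-1}$ satisfies, for every $\alpha<1$ and $|\delta|\le\frac12$,
\[
|M(r)|\le C(1+r)^{-3},\qquad |M(r+\delta r)-M(r)|\le C|\delta|^\alpha(1+r)^{-3}. \tag{12}
\]
Indeed, $M$ is $\alpha$-H\"older because $\Pi_\infty$ lies in every $L^j$ with $1\le j<\infty$. For large $r$, split $\Pi_\infty$ at the radius $r/4$. The outer part contributes a function of H\"older norm $O(r^{-p})$. The inner part contributes $O(r^{-3})$, with gradient $O(r^{-4})$, by Taylor's formula and the vanishing of the zeroth and first moments of $\Pi_\infty$.

Let $\bar M(t)$ and $\bar\Pi_\infty(t)$ be the integrals of $M$ and $\Pi_\infty$ along a line at distance $|t|$ from the origin. Then $|\bar M(t)|\le C(1+t^2)^{-1}$. The Fourier transform of $\bar M$ is $2\pi g\chi(k)/|k|\ge0$, where $\chi$ is the Fourier transform of $\bar\Pi_\infty$.

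\medskip
\noindent{\bf Lemma 2.} {\it Problem (3) has a solution with $|\sigma|\le C(1+t)^{-2}$. It satisfies
\[
\sigma(t)+\bar M*\sigma(t)=O\big((1+t)^{-p}\big)\qquad(t>0), \tag{13}
\]
and $\Phi(t)=\ln(|t|/a)+O(|t|^{-1}\ln|t|)$ for $|t|\ge2$.}

\medskip
\noindent{\it Proof.} By Lemma 1 the kernel $\bar\Pi$ is symmetric, bounded and rapidly decreasing in $|t-t'|$, and it defines a non-negative operator. The function $\bar n=\bar\Pi1=-f'(H_+)(x,x)\ge0$ is rapidly decreasing in $t$. It is not zero, because the lowest band of $H_+$ runs continuously from $\frac12$ to $\infty$ and therefore crosses $I$.

Let $|\partial|$ be the operator with symbol $|k|$ on the line. Then $|\partial|\ln|t|=-\pi\delta$, and
\[
\langle\varphi,|\partial|\varphi\rangle=\frac1{2\pi}\iint\frac{(\varphi(t)-\varphi(t'))^2}{(t-t')^2}\,dt\,dt' .
\]
Let $Y$ be the Hilbert space with norm $\|\varphi\|_Y^2=\langle\varphi,|\partial|\varphi\rangle+\int\bar n\varphi^2$. Averaging $\varphi(t)^2\le2\varphi(t')^2+2(\varphi(t)-\varphi(t'))^2$ over a bounded range of $t'$, with weight $\bar n(t')$, gives $\int\varphi^2(1+t^2)^{-1}\le C\|\varphi\|_Y^2$.

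Define a form ${\cal P}$ by the right side of (11), with $\bar n,\bar\Pi$ in place of $n,\Pi$. It is bounded on $Y$, and
\[
\int\bar n\varphi^2\le{\cal P}(\varphi,\varphi)+C\langle\varphi,|\partial|\varphi\rangle .
\]
It is non-negative on functions of compact support. It is then non-negative on $Y$, as one sees by cutting $\varphi$ off at the scale $r$ and using $\int\varphi^2(r^2+t^2)^{-1}\to0$. Hence $\langle\cdot,|\partial|\cdot\rangle+2\pi g{\cal P}$ is coercive on $Y$.

Put $\Phi_0=\frac12\ln(1+t^2)$. We have $|\partial|\Phi_0=-(1+t^2)^{-1}$, and ${\cal P}(\cdot,\Phi_0)$ is bounded on $Y$ because $\Phi_0'\in L^2$. The Lax--Milgram theorem gives $\varphi\in Y$ such that $\Phi=\Phi_0+\varphi$ solves
\[
|\partial|\Phi=-\pi\sigma,\qquad\sigma:=2g\bar\Pi\Phi .
\]
Writing $\bar\Pi\Phi=\bar n\Phi+\int\bar\Pi(t,t')(\Phi(t')-\Phi(t))\,dt'$ shows that $\sigma\in L^2$. In the same way $\bar\Pi_\infty*\Phi\in L^2$, and the Fourier transform gives $2g\bar\Pi_\infty*\Phi=-\bar M*\sigma$. For $t>0$ therefore
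\[
\sigma+\bar M*\sigma=F:=2g(\bar\Pi-\bar\Pi_\infty)\Phi .
\]
By Lemma 1(ii), $F=O((1+t)^{-p})$. This is (13).

The decay of $\sigma$ follows by Wiener--Hopf factorization \cite{WH}. Let ${\cal A}$ be the convolution algebra of the elements $c\delta+m$, with norm $|c|+\sup(1+t^2)|m(t)|$. Let $\|\cdot\|_1$ be the total variation norm. We have $\|T*T\|_{\cal A}\le C\|T\|_{\cal A}\|T\|_1$. Applied to the powers of $T$, this shows that the spectral radius of $T$ in ${\cal A}$ is at most its spectral radius for $\|\cdot\|_1$. The latter is $\sup|\hat T|$.

The Fourier transform of $\delta+\bar M$ takes its values in an interval $[1,c]$. So $T=\delta-(\delta+\bar M)/c$ has spectral radius less than one, and the series for $h=\ln(\delta+\bar M)$ converges in ${\cal A}$. Split $h=h_++h_-$ into parts supported on the two half-lines. On the whole line $(\delta+\bar M)*\sigma=F+F_-$, where $F$ is supported in $t>0$ and $F_-\in L^2$ in $t<0$. Convolving with $e^{-h_-}$ and comparing supports gives
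\[
\sigma=e^{-h_+}*\big(1_{t>0}\,(e^{-h_-}*F)\big)\in{\cal A}.
\]

In particular $\hat\sigma$ is continuous. Since $|k|\hat\varphi=\pi(e^{-|k|}-\hat\sigma)$ and $\int|k||\hat\varphi|^2<\infty$, we must have $\hat\sigma(0)=1$. The Fourier transform of $\Phi-\ln|\cdot|*\sigma$ is supported at $k=0$, so this function is a polynomial. It is square integrable with the weight $(1+t^2)^{-1}$, so it is a constant, which we call $-\ln a$. Finally, $\Phi(t)-\ln(|t|/a)=\int\ln|1-t'/t|\,\sigma(t')\,dt'$. Splitting this integral at $t'=|t|/2$ gives the stated asymptotics. $\Box$

\medskip
The third lemma contains property 2). Norms of functions on $\Gamma$ are taken after rescaling to $\partial\Omega_1$.

\medskip
\noindent{\bf Lemma 3.} {\it There is an operator $K$ on $\partial\Omega_1$, bounded from $C^1$ to $C^0$, such that
\[
K_h\psi=2\psi\ln(L/h)+K\psi+O\big(\|\psi\|_{C^1}h/L\big),\qquad0<h\le4c_0L. \tag{14}
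\]
Equation (4) has a unique solution, and
\[
q=\frac{\mu}{2g\ln L}+O\Big(\frac1{\ln^2L}\Big),\qquad gK_hq=\mu-2gq\ln\frac ha+O\Big(\frac{1+h}L\Big). \tag{15}
\]
The first estimate holds in every $C^j$.}

\medskip
\noindent{\it Proof.} Put $\Delta=s'-s$. Near the diagonal, $|X-X'|^2=\Delta^2(1+O(\Delta^2/L^2))$ and $\psi(s')=\psi(s)+O(\|\psi\|_{C^1}|\Delta|/L)$. Hence
\[
h\partial_hK_h\psi=-\oint\frac{h^2\psi(s')\,ds'}{(|X-X'|^2+h^2)^{3/2}}=-2\psi(s)+O\big(\|\psi\|_{C^1}h/L\big).
\]
Integration in $h$ gives (14), with $K\psi=\lim_{h\to0}[K_h\psi-2\psi\ln(L/h)]$.

The function $(|x|^2+h^2)^{-1/2}$ has a positive Fourier transform. So $T=\ln4+K_{2a}\ge\ln4$, and (4) is uniquely solvable.

Now rescale to $\partial\Omega_1$. Near the diagonal, $|X-X'|^2-\Delta^2$ is $\Delta^4$ times a smooth function. Therefore each power $(\partial_s+\partial_{s'})^j$, $j\ge1$, maps the kernel of $K_{2a}$ to a function bounded uniformly in $L$. These functions are the kernels of the repeated commutators of $\partial_s$ with $T$. By induction, $T^{-1}$ is uniformly bounded on every Sobolev space, so $q$ is bounded in every $C^j$.

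The same commutators and (14) show that $T\psi=2\psi\ln L+O(1)$ in every $C^j$, whenever $\psi$ is bounded in every $C^j$. The choice $\psi=q$ shows that $q\ln L$ is bounded. The choice $\psi=q\ln L$ then gives the first estimate in (15). The second follows from (4) by subtracting (14) at $h$ and at $2a$. $\Box$

\medskip
\noindent{\it Proof of Theorem 1.} The operator $\Pi G$ is compact on $L^2(\Omega)$. If $\rho=-\Pi G\rho$, then $\langle\rho,G\rho\rangle=-\langle G\rho,\Pi G\rho\rangle\le0$, so $\rho=0$. Thus (2) has a unique solution. We compare it with
\[
\rho_0=q(s)\sigma(t)\,1_{0<t<2c_0L},\qquad u_0=G\rho_0 .
\]

{\it The trial potential.} Let $x=X+tN$ and $x'=X'+t'N'$, with $N,N'$ the inner normals. We have $(X-X')\cdot N=O(|X-X'|^2/L)$ and $1-N\cdot N'=O(|X-X'|^2/L^2)$. So
\[
|x-x'|^2=\big(|X-X'|^2+(t-t')^2\big)\big(1+O((|t|+|t'|)/L)\big). \tag{16}
\]
Consequently
\[
u_0(x)=g\int_0^{2c_0L}\sigma(t')\Big[K_{|t-t'|}q(s)+O\Big(\frac{|t|+t'}L\ln\frac L{|t-t'|}\Big)\Big]dt' .
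\]
With (15), (3) and the decay of $\sigma$ we obtain
\[
u_0=\mu(s)-2gq(s)\Phi(t)+O\big((1+|t|)L^{-1}\ln^2L\big),\qquad|t|\le c_0L. \tag{17}
\]

Next let $|t|\ge2$, and move the charge at depth $t'$ onto $\Gamma$. If $t'<|t|/2$, its potential at $x$ changes by $O(t'/|t|)$ per unit line charge, since $\oint|x-X'|^{-2}ds'\le C/|t|$. The layers with $t'\ge|t|/2$ carry a line charge $O(1/|t|)$ and contribute $O(|t|^{-1}\ln L)$. The part of $\sigma$ beyond $2c_0L$ contributes $O(1/|t|)$. Hence $u_0$ equals the integral in (6) up to $O(|t|^{-1}\ln L)$. For (5) and (6) it remains to show that $\sup|u-u_0|=O(L^{-1/2+\varepsilon})$.

{\it The residual.} Put $r=\rho_0+\Pi u_0-\mu n$ on $\Omega$. Both $u_0$ and $r$ are $O(\ln L)$. We claim that on every unit square $Q$, at distance $t_Q$ from $\Gamma$,
\[
\|r\|_{L^2(Q)}\le CL^{-1+\varepsilon}(1+t_Q)^{-1}. \tag{18}
\]
Let $\ell=L^\varepsilon$. There are three regions.

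(a) Let $t_Q\le\ell/2$, and centre the box $Z$ at the edge point $s_0$ nearest to $Q$. On $Z$, (17) gives
\[
u_0=\mu(s_0)-2gq(s_0)\Phi(t)+O(\ell L^{-1}\ln^2L).
\]
Points outside $Z$ contribute $O(L^{-p})$ to $\Pi u_0$ on $Q$. The constant $\mu(s_0)$ cancels $\mu n$ up to $O(\ell/L)$, because $\Pi1=n$. In the remaining term Lemma 1(iii) allows us to replace $\Pi$ by $\Pi_+$, and $J$ by $1$. Thus
\[
r=q(s_0)\big(\sigma-2g\bar\Pi\Phi\big)+O(\ell^4/L)\quad\hbox{in }L^2(Q),
\]
and the first term vanishes by (3).

(b) Let $\ell/2\le t\le c_0L$. Lemma 1(ii) gives $r=\rho_0+M*\rho_0+O(L^{-p})$. In $M*\rho_0$, the points $x'$ on other components of the edge or with $|\Delta|>c_0L$ contribute $O(L^{-2})$. For the other points put $D^2=\Delta^2+(t-t')^2$ and $\delta=(t+D)/L$. Then $|x-x'|=D(1+O(\delta))$ by (16), and $q(s')J(s',t')=q(s)+O(\delta)$. By (12), $M*\rho_0$ differs from $q(s)\,\bar M*\sigma(t)$ by at most
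\[
CL^{-2}+CL^{-\alpha}\iint\frac{|\sigma(t')|\,(t+D)^\alpha}{(1+D)^3}\,d\Delta\,dt'\le CL^{-\alpha}t^{-1}.
\]
With (13) this gives $r=O(L^{-\alpha}t^{-1})$.

(c) For $t>c_0L$ we have again $r=\rho_0+M*\rho_0+O(L^{-p})$. Both terms are $O(L^{-2})$, the second being bounded by $C\int|\sigma(t')|(1+|t-t'|)^{-2}dt'$.

Taking $\alpha$ close to one and renaming $\varepsilon$ proves (18).

{\it Stability.} Put $\eta=\rho_0-\rho$ and $v=G\eta=u_0-u$. Then $\eta+\Pi v=r$, and so
\[
\langle\eta,G\eta\rangle+\langle v,\Pi v\rangle=\langle r,v\rangle. \tag{19}
\]
Since $\Pi\ge0$, the Cauchy--Schwarz inequality for $G$ gives $\langle\eta,G\eta\rangle\le\langle r,Gr\rangle$. Summing over layers of squares parallel to the edge, we have
\[
\sum_Q\frac1{1+t_Q}\le CL\ln L,\qquad\sum_{Q'}\frac1{(1+t_{Q'})(1+{\rm dist}(Q,Q'))}\le C\ln^2L .
\]
Hence (18) gives $\langle r,Gr\rangle\le CL^{-1+3\varepsilon}$. Now $\langle\eta,G\eta\rangle$ is a multiple of the squared $\dot H^{1/2}({\mathbb R}^2)$ norm of $v$. By Sobolev's inequality, $\|v\|_4\le CL^{-1/2+2\varepsilon}$.

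The operator $\Pi$ is bounded on $L^4$, and $\|r\|_{L^4(Q)}^2\le\|r\|_\infty\|r\|_{L^2(Q)}$. So $\eta=r-\Pi v$ is $O(L^{-1/2+2\varepsilon})$ in $L^4(Q)$ for every $Q$. Let $j$ be a smooth radial bump with integral one. Then $v=j*v+k*\eta$, where
\[
k=g\big(|x|^{-1}-j*|x|^{-1}\big),\qquad|k|\le C|x|^{-1}(1+|x|)^{-2}.
\]
H\"older's inequality on unit squares gives $\sup|v|\le CL^{-1/2+2\varepsilon}$. This proves (5) and (6).

{\it The drop length.} Comparing (14) and (15) at $h=a$ gives $\mu=2gq\ln(L/a)+gKq+O(1/L)$. With the first estimate in (15),
\[
R=L\exp\Big(\frac{K\mu(s)}{2\mu(s)}\Big)\Big(1+O\Big(\frac1{\ln L}\Big)\Big). \tag{20}
\]
Formula (5) now reads
\[
1-\frac u{\mu(s)}=\frac{\Phi(t)}{\ln(R/a)}+O\big(L^{-1/2+\varepsilon}+tL^{-1}\ln^2L\big).
\]
Put $d=a^{1-\theta}R^\theta$, which is of order $L^\theta$. The function $\Phi$ is locally bounded and has the asymptotics of Lemma 2. Therefore the right side is less than $\theta$ for $0\le t\le d(1-L^{-\gamma})$, and greater than $\theta$ at $t=d(1+L^{-\gamma})$. Since $u$ is continuous, (7) follows. $\Box$

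\medskip
The length $R$ carries all the dependence on the sample, and it can be eliminated between two drop lengths. By (7),
\[
\frac{d_{1/3}^{\,2}}{d_{2/3}}=a\,\big(1+O(L^{-1/3+\varepsilon})\big). \tag{21}
\]
This is the correct form of the universality proposed in Ref.~\cite{G}. For a given field, filling, material, wall and occupation function, the limit in (21) is the same for all shapes, all applied voltages and all edge points with $\mu\neq0$. A single drop length, in contrast, grows as $L^\theta$ at fixed $B$.

As an example take a Corbino disc with radii $r_{\rm i}<r_{\rm o}$ and edge potentials $\mu_{\rm i},\mu_{\rm o}$. At the inner edge the leading term of (20) is
\[
R=8r_{\rm i}\exp\big(2\,{\bf K}(r_{\rm i}/r_{\rm o})\,\mu_{\rm o}/\mu_{\rm i}\big),
\]
where ${\bf K}$ is the complete elliptic integral as a function of the modulus. For a narrow ring with $\mu_{\rm o}=-\mu_{\rm i}$ this approaches the width $r_{\rm o}-r_{\rm i}$. One recovers the logarithmic law of the straight bar \cite{BvH}, with its cutoff now fixed by (3).

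\medskip
Disorder destroys the translation invariance on which (3) is based. The exponent in (7) nevertheless survives. Fix a smooth function $\beta\ge0$ with integral one, supported in $(0,1)$.

\medskip
\noindent{\bf Theorem 2.} {\it There is $\delta_0>0$, depending only on $\nu,f,w$, with the following property. Add to $H$ any real potential $W$ with $|W|\le\delta_0$. Let $\psi$ be a fixed smooth function on $\partial\Omega_1$, carried over to $\Gamma$. Then, uniformly in $W$ and in $1\le d\le L/\ln L$, the solution of (2) satisfies
\[
\oint\!\!\int\psi(s)\beta(t-d)\,u(s,t)\,dt\,ds=\Big(1-\frac{\ln d}{\ln L}\Big)\oint\psi\mu\,ds+O\Big(\frac L{\ln L}\Big). \tag{22}
\]
In particular, if $\oint\psi\mu\,ds\ne0$, this average drops by the fraction $\theta$ at a distance between $C^{-1}L^\theta$ and $CL^\theta$.}

\medskip
\noindent{\it Proof.} Take $\delta_0$ smaller than the distance from $I$ to the Landau levels. The statements of Lemma 1(i) about $\Pi$ hold unchanged, and so do (11) and (19). Comparison with $H_\infty+W$, whose spectrum avoids $I$, gives $n\le C(1+t)^{-p}$.

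There are also $r_0,c>0$ such that, for large $L$,
\[
\int_{|y-X|<r_0}n(y)\,dy\ge c\qquad\hbox{for all }X\in\Gamma. \tag{23}
\]
For $W=0$ this follows from Lemma 1(iii) and $\bar n\ne0$. By (8), (9) and the resolvent identity, $W$ changes $n$ by at most $C\sup|W|$. So (23) persists for small $\delta_0$. From here on we use only the gap and (23).

Let $m=(1+t)^{-4}$ on $\Omega$. For $v=G\eta$ define
\[
E(v)=\langle\eta,G\eta\rangle+\langle v,\Pi v\rangle,\qquad[v]^2=\iint|\Pi(x,y)|\big(v(x)-v(y)\big)^2 .
\]
The term $\langle\eta,G\eta\rangle$ is a multiple of $\iint(v(x)-v(y))^2|x-y|^{-3}$. Hence $[v]^2\le CE(v)$, and (11) gives $\int nv^2\le CE(v)$. Also $[v]\le C\|\nabla v\|_2$.

Now average $v(x)^2\le2v(y)^2+2(v(x)-v(y))^2$ with weight $n(y)$ over the disc (23) about the edge point nearest to $x$. Multiply by $m(x)$, which is at most $C|x-y|^{-3}$ there, and integrate over $x$. The result is
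\[
\int mv^2+[v]^2\le CE(v). \tag{24}
\]

For $0\le d\le L/\ln L$ consider the charged layer $\tau_{\psi,d}=\psi(s)\beta(t-d)/J$. By (14) and (16),
\[
G\tau_{\psi,d}=2g\psi(s)\ln\frac L{1+|t-d|}+O(1),\qquad0\le t\le2c_0L, \tag{25}
\]
and $G\tau_{\psi,d}=O(1)$ in the rest of $\Omega$. Its gradient is $O((1+|t-d|)^{-1})$, and $O(L|x|^{-2})$ far from the sample. Thus $[G\tau_{\psi,d}]^2\le CL$.

Put $N=\ln L$, and take now $\rho_0=\tau_{\mu,0}/(2gN)$ and $u_0=G\rho_0$. By (25), $|u_0-\mu|\le C\ln(2+t)/N$ on $\Omega$. With $v=u_0-u$, formulas (19), (11) and (24) give
\[
E(v)\le|\langle v,\rho_0\rangle|+\int n|v||u_0-\mu|+[v][u_0]\le\frac{C\sqrt L}N\,E(v)^{1/2}.
\]
Therefore
\[
\int m(u-\mu)^2+[u]^2\le CL/N^2. \tag{26}
\]

Finally let $d\ge1$, $c_d=1-\ln d/N$ and $U=G(\tau_{\psi,d}-c_d\tau_{\psi,0})$. The terms of order $N$ in (25) cancel, leaving
\[
U=2g\psi\Big[\ln\frac d{1+|t-d|}+c_d\ln(1+t)\Big]+O(1).
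\]
So $|U|\le C\ln(2+t)$ on $\Omega$, and $[U]^2\le CL$. By (2), (11) and (26),
\[
|\langle u,\tau_{\psi,d}-c_d\tau_{\psi,0}\rangle|=|\langle\rho,U\rangle|\le\int n|\mu-u||U|+[u][U]\le CL/N .
\]
Also $\langle u,\tau_{\psi,0}\rangle=\oint\psi\mu\,ds+O(L/N)$, by (26). Together these give (22). $\Box$

\medskip
We turn to the measured lengths. The value of $70\,\mu m$ in Ref.~\cite{font} is given there as the lateral resolution of the apparatus. According to (7), the fraction of the edge potential which drops within a distance $d$ is, to leading order, $\ln(d/a)/\ln(R/a)$. For illustration take $R=1\,mm$ and any $a$ between $1\,nm$ and $100\,nm$. Then between $75$ and $83$ percent of the drop lies within $100\,\mu m$ of the edge, although $d_{1/2}$ is only $1$ to $10\,\mu m$. A probe of that resolution would thus see a step of about its own width in either sample of Refs.~\cite{DK,font}. These numbers are not a fit: we have no closed formula for $a$, and we have not evaluated the constants in the error terms. A test of (21) needs a resolution finer than $d_{1/3}$.

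The theorems concern the model (2). It describes the linear response of an ungated sample with an incompressible bulk and a prescribed equilibrium potential. Exchange, breakdown and conduction through the bulk are not included. Neither is the part of a plateau where the bulk is compressible and the current flows in incompressible strips \cite{screen}.

\medskip
We close with the analogy to superconductivity, which was also raised in Ref.~\cite{G}. At long wavelengths $\chi(k)\simeq\nu k^2/2\pi$ \cite{MRB,PM}, so the symbol of the Wiener--Hopf equation (13) becomes $1+g\nu|k|$. This is the screening factor of Pearl's thin film \cite{Pearl}, which gives algebraic decay, and not that of London's bulk superconductor. It accounts for the absence of a finite penetration depth in (5).

\bigskip
Footnotes and references

\begin{thebibliography}{100}
\bibitem{dim}
The numerical value of $l_B^{-1}$ depends on the unit of length, so it cannot be equated with a measured distance. Nothing below uses this identification.
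\end{thebibliography}

\end{document}
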